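\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{ThmA}{Theorem~A}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Invariant foliations without the classification]
{Foliations invariant by rational maps, without the birational
classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Favre and Pereira proved that a non-invertible rational surface map
preserving a foliation with no rational first integral is a quotient of
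an affine map of $\C^2$. We give a direct proof, which uses neither nef
models nor the classification of foliations by Kodaira dimension.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a simpler proof of the main theorem of
C.~Favre and J.~V.~Pereira in~\cite{FP}, on foliations of surfaces
preserved by a rational map of topological degree at least two.
Birational symmetries had been treated earlier by Cantat and
Favre~\cite{CF}. Later, Lo~Bianco, Pereira, Rousseau and
Touzet~\cite{LPRT} obtained a similar description in any dimension, for
transversely projective and purely transcendental foliations and for maps
with a Zariski dense orbit. To our knowledge, the original proof has
remained the only one of the following statement.

\begin{ThmA}[Favre--Pereira]
Let $\cF$ be a singular holomorphic foliation with no rational first
integral on a complex projective surface $X$. Let $\phi:X\dto X$ be a
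dominant rational map, not birational, with $\phi^*\cF=\cF$. After a
birational conjugacy, $X$ is an equivariant compactification of a dense
$\phi$-invariant Zariski open set $\cU=\C^2/\Gamma$, where
$\Gamma\subset\mathrm{Aff}(\C^2)$ is discrete and acts properly
discontinuously. Moreover:
\begin{itemize}
\item $\phi|_{\cU}$ is induced by an affine map of $\C^2$;
\item in suitable affine coordinates, the lift of $\cF$ to $\C^2$ is
given by $dx$ or by $d(y+e^x)$.
\end{itemize}
\end{ThmA}

We obtain equivariance in the following precise form. The group $\Gamma$
has a normal subgroup $\Lambda$ of translations such that
$G=\C^2/\Lambda$ is an algebraic group and $H=\Gamma/\Lambda$ is finite
cyclic. We have $X=\overline G/H$, where $\overline G$ is a smooth
projective compactification of $G$ on which both $G$ and $H$ act.

The proof in~\cite{FP} passes to McQuillan's singular nef model and
modifies it until $\phi$ is an orbifold covering of an open set. It then
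goes through the classification of Brunella, McQuillan and
Mendes~\cite{Br,McQ,Me}. It thus depends on the list of foliations of
Kodaira dimension zero, and on the deep theorem that a foliation whose
numerical and Kodaira dimensions differ is Hilbert modular. A further
argument excludes the modular foliations.

None of this is needed here. From the theory of foliations we take only
the theorems of Seidenberg, Jouanolou and Miyaoka, and the tangency
formula. The reason is that $\phi$ constrains the canonical class $K_X$ as
well as the cotangent bundle of $\cF$. If $P$ is the nef part of the
latter, the ramification formula gives
\[
P\cdot K_X\le 0 .
\]
With this sign the Riemann--Roch theorem produces sections, and only two
cases remain. Either a cyclic cover of $\cF$ is generated by a holomorphic
vector field, and $G$ is the Zariski closure of its flow. Or $\cF$ is
transverse to a $\phi$-invariant fibration, and the problem becomes
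one-dimensional. We do not reprove the other results of~\cite{FP}, such as
the finer lists of normal forms.

Several ideas are borrowed. Lemma~\ref{L:pull} and the proof that $P^2=0$
are adapted from \cite[Propositions~2.1 and~3.4]{FP}, and
\S\ref{S:fib} follows the outline of \cite[Theorem~4.4]{FP}. The use of
the Albanese map, of Riemann--Roch and of cyclic covers in
\S\ref{S:cover} comes from McQuillan and Brunella
\cite[Chapters~8 and~9]{Br}. Maps are lifted to such covers in
\cite[\S3.1]{CF}, and taking the Zariski closure of a flow is classical.
Lemma~\ref{L:function} replaces McQuillan's theorem that Kodaira dimension
zero implies numerical dimension zero. Its proof starts from Mumford's
reduction to curves of canonical type~\cite{Mu}, and ends with a period
argument in the spirit of~\cite{Lo}.

\medskip

The note is organized as follows. Section~\ref{S:cot} proves the
inequality above and constructs a rational vector field on a cyclic cover.
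Section~\ref{S:ab} shows that a non-zero $P$ defines a fibration.
Section~\ref{S:groups} finds the group $G$ in both cases, and ends with
the proof of Theorem~A.

\section{The nef part of the cotangent bundle}\label{S:cot}

\subsection{Background}
Surfaces are smooth and projective unless otherwise stated. We write
$\equiv$ for numerical equivalence and $q(X)=h^1(X,\cO_X)$. A \emph{local
generator} of a foliation $\cF$ is a holomorphic vector field with
isolated zeros which is tangent to $\cF$. The cotangent bundle of $\cF$ is
denoted by $K_\cF$, so that $K_\cF\sim-\dv(v)$ for any non-zero rational
vector field $v$ tangent to $\cF$. The foliation is \emph{reduced} if, at
each singular point, the linear part of a local generator is not nilpotent
and the ratio of its eigenvalues is not a positive rational number.

We use the following facts, see \cite[Chapters~1, 2, 6 and~7]{Br}.
\begin{itemize}
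\item (Seidenberg) Finitely many blow-ups make $\cF$ reduced. A further
blow-up keeps it reduced, and the lift of a local generator does not
vanish along the exceptional curve (it may have a pole there).
\item (Jouanolou) If $\cF$ has infinitely many invariant algebraic curves,
it has a rational first integral.
\item (Miyaoka) If $K_\cF$ is not pseudo-effective, the leaves lie in
rational curves, so that $\cF$ has a rational first integral.
\item (Tangency formula) A smooth non-invariant curve $C$ with
$K_\cF\cdot C+C^2=0$ avoids the singular points of $\cF$ and is everywhere
transverse to $\cF$.
\end{itemize}
A foliation with no rational first integral acquires none on a finite
cover, since the coefficients of the minimal polynomial of a first
integral are first integrals.

The Hodge index theorem is used in two forms. Nef classes satisfy
$(A\cdot A')^2\ge A^2A'^2$. If $A\not\equiv0$ is nef and $A\cdot C=0$,
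then $C^2\le0$, with equality only if $C$ is numerically a multiple
of~$A$.

\medskip

From now on $(X,\cF,\phi)$ is as in Theorem~A, with $X$ smooth and $\cF$
reduced, and $\delta\ge2$ is the topological degree of $\phi$. By
Miyaoka's theorem $K_\cF$ is pseudo-effective, so it has a Zariski
decomposition $K_\cF=P+N$, see~\cite{Fu}. Here $P$ is a nef $\Q$-divisor,
and $N$ is an effective $\Q$-divisor whose components are orthogonal to
$P$ and have a negative definite intersection matrix. Recall that $N$ is
minimal:
\begin{equation}\label{E:min}
K_\cF\equiv P'+N',\quad P'\text{ nef},\quad N'\ge0
\quad\Longrightarrow\quad N'\ge N .
\end{equation}
Indeed, write $N'-N=A-A'$ with $A,A'$ effective and without common
component. Then $A'\le N$ and $A'\cdot(A-A')=A'\cdot(P-P')\le0$. Hence
$A'^2\ge0$, and $A'=0$.

\subsection{Action of the map}

\begin{lemma}\label{L:pull}
Let $f:W\to X$ be a dominant morphism of surfaces, and $u$ a local
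generator of $\cF$. The meromorphic vector field $f^*u$ vanishes along no
curve. In particular $K_{f^*\cF}\sim f^*K_\cF+E$ with $E\ge0$.
\end{lemma}

\begin{proof}
Let $C\subset W$ be an irreducible curve. As long as the image of $C$ is a
point, blow up this point. Each blow-up lowers the order of the Jacobian
determinant along $C$, so we reach a map $f':W\dto X'$ which sends $C$
onto a curve $C'$. Since $\cF$ is reduced, the lift $u'$ of $u$ to $X'$
does not vanish along $C'$. As $u'\circ f'=df'(f^*u)$, the field $f^*u$
cannot vanish along $C$.
\end{proof}

Fix morphisms $p,f:W\to X$ with $p$ birational and $f=\phi\circ p$.

\begin{prop}\label{P:num}
We have $P^2=0$ and $P\cdot K_X\le0$. Moreover
$f^*P\equiv\lambda\,p^*P$ for some $0<\lambda\le1$.
\end{prop}

\begin{proof}
We may assume $P\not\equiv0$. As $f^*\cF=p^*\cF$, we have
$p_*K_{f^*\cF}\sim K_\cF$. By Lemma~\ref{L:pull}, $K_\cF$ is therefore the
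sum of the nef class $p_*f^*P$ and an effective one. By~\eqref{E:min},
\begin{equation}\label{E:ineq}
P\equiv p_*f^*P+E'\qquad\text{with }E'\ge0 .
\end{equation}
Intersecting with $P$ and using the index theorem, we get
\[
P^2\ \ge\ p^*P\cdot f^*P\ \ge\ \sqrt\delta\,P^2 .
\]
So all these numbers vanish, and $f^*P\equiv\lambda\,p^*P$ with
$\lambda>0$. Now~\eqref{E:ineq} reads $(1-\lambda)P\equiv E'$, whence
$\lambda\le1$. Finally, the ramification divisor $K_W-f^*K_X$ is
effective, so
\[
\lambda\,P\cdot K_X=f^*P\cdot K_W\ \ge\ f^*P\cdot f^*K_X
=\delta\,P\cdot K_X .
\]
Since $\lambda<\delta$, this gives $P\cdot K_X\le0$.
\end{proof}

\subsection{A vector field on a cyclic cover}\label{S:cover}
If $P\not\equiv0$ and $m$ is large and divisible, then
$h^2(mP)=h^0(K_X-mP)=0$, and the Riemann--Roch theorem gives
\begin{equation}\label{E:RR}
h^0(mP)\ \ge\ \chi(\cO_X)-\tfrac m2\,P\cdot K_X .
\end{equation}

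\begin{lemma}
For some $m\ge1$, the bundle $mK_\cF$ has a non-zero section $s$.
\end{lemma}

\begin{proof}
Suppose $q(X)>0$. As $\cF$ has no rational first integral, the Albanese
map is not constant along the leaves. Hence some holomorphic $1$-form
restricts to a non-zero section of $K_\cF$. Suppose $q(X)=0$. If
$P\equiv0$, a multiple of $P$ is linearly trivial. If not,
\eqref{E:RR} gives $h^0(mP)\ge\chi(\cO_X)\ge1$. In both cases we conclude
because $N$ is effective.
\end{proof}

Put $Z=\frac1m\dv(s)$. By~\eqref{E:min} we have $Z\ge N$, so we may take
$P=Z-N$. Thus $P$ is effective, and all components of $Z$ are orthogonal
to $P$.

Write $s^{-1}=h\,w^{\otimes m}$, where $h$ is a rational function and $w$
is a rational vector field tangent to $\cF$. Let $r:Y\to X$ be the minimal
resolution of the normalization of $X$ in the cyclic extension
$\C(X)(h^{1/m})$. Set
\[
v=h^{1/m}\,r^*w,\qquad D=r^{-1}(\Supp Z).
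\]
Locally $v=h_0^{-1/m}r^*u$, where $u$ is a local generator of $\cF$ and
$h_0$ is an equation of $mZ$. Hence $r$ is \'etale outside $D$. By
Lemma~\ref{L:pull}, \emph{$v$ has no curve of zeros, and its polar curve
is exactly $D$}.

\section{Construction of a fibration}\label{S:ab}

\begin{prop}\label{P:fib}
If $P\ne0$, there is a morphism $\pi:X\to B$ onto a smooth curve, with
connected fibers numerically proportional to $P$.
\end{prop}

The proof rests on the following lemma, which involves no dynamics.

\begin{lemma}\label{L:function}
Let $v$ be a rational vector field on a surface $Y$, with no curve of
zeros and with polar curve $D$. Let $Q\neq0$ be an effective nef divisor
supported in $D$, orthogonal to $K_Y$ and to every component of $D$. Then
there is a non-constant rational function on $Y$ whose polar curves are
all orthogonal to $Q$.
\end{lemma}

\begin{proof}
Assume on the contrary that
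\begin{itemize}
\item[$(*)$] every rational function whose polar curves are orthogonal to
$Q$ is constant.
\end{itemize}
Since $Q$ is nef, it follows that $h^0(L)\le1$ whenever $L\cdot Q=0$. Let
$\cG$ be the foliation defined by $v$. Then $K_\cG$ is represented by a
divisor supported on $D$.

Contracting a $(-1)$-curve of $D$ preserves the hypotheses and $(*)$,
because $Q$ is the pull-back of its image. So we may assume that $D$
contains no such curve. A component $C$ of $Q$ has $C^2\le0$. If $C^2<0$,
then $K_Y\cdot C\ge0$ by adjunction. If $C^2=0$, then $C$ is proportional
to $Q$ and $K_Y\cdot C=0$. As $K_Y\cdot Q=0$, we conclude that
$K_Y\cdot C=0$ for every component $C$ of $Q$.

\smallskip
\noindent{\bf 1.} \emph{Suppose $q(Y)>0$.}
The Albanese map does not contract all components of $Q$: otherwise the
pull-back of a very ample bundle would contradict $(*)$. So some
holomorphic $1$-form $\alpha$ has non-zero restriction to a component $C$
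of $Q$. Since $K_Y\cdot C=0$ and $C^2\le0$, adjunction shows that $C$ is a
smooth elliptic curve with $C^2=0$. Thus $C$ is proportional to $Q$. It
meets no other component of $D$, and $K_\cG\cdot C=0$.

The function $\alpha(v)$ is constant by $(*)$. It would have a pole along
$C$ if $C$ were $\cG$-invariant. So $C$ is not invariant, and by the
tangency formula it is everywhere transverse to $\cG$. Near any point of
$C$ there are then coordinates $(t,y)$ with $C=\{t=0\}$ and
$v=(t^k\varepsilon)^{-1}\partial_t$, where $k\ge1$ and $\varepsilon(t,y)$
is a unit. The function $\tau=\int_0^t t^k\varepsilon\,dt$ is the unique
local holomorphic solution of $v(\tau)=1$, $\tau|_C=0$. These solutions
glue to a holomorphic function near $C$, which vanishes to order $k+1$
along $C$. Its powers show that $h^0(\cO_{nC})\to\infty$. By Serre duality
and Riemann--Roch,
\[
h^0(K_Y+nC)=\chi(\cO_Y)+h^1(-nC)\ \ge\ \chi(\cO_Y)+h^0(\cO_{nC})-1
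\ \longrightarrow\ \infty .
\]
This contradicts $(*)$, since $(K_Y+nC)\cdot Q=0$.

\smallskip
\noindent{\bf 2.} \emph{Suppose $q(Y)=0$.}
Put $V=Y\setminus D$ and $M=Q+D$. The components of $D$ are independent in
$H^2(Y,\Q)$, because a relation would give a non-zero principal divisor
supported in $D$. The exact sequence
\[
0=H^1(Y,\Q)\to H^1(V,\Q)\to H_2(D,\Q)\to H^2(Y,\Q)
\]
then shows that $H^1(V,\Q)=0$. So a closed rational $1$-form which is
regular on $V$ has a primitive on $V$. This primitive is meromorphic along
$D$, as its differential is, and so it is constant by $(*)$. Hence every
such form is zero.

We claim that every non-zero $\Omega\in H^0(K_Y+M)$ is an exact $2$-form
on $V$. Write $d(i_v\Omega)=c\,\Omega$. The poles of the rational function
$c$ lie in $D$ or in the effective divisor $\dv(\Omega)+M$, which is
orthogonal to $Q$. So $c$ is constant. It is not zero, since $i_v\Omega$
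is a non-zero rational $1$-form regular on $V$. Thus
$\Omega=d(i_v\Omega/c)$.

We now argue as for the Lefschetz theorem on $(1,1)$-classes. Let
$j:V\to Y$ be the inclusion, and consider the exponential sequence
\[
0\to j_!\Z\to\cO_Y(-M)\to\mathcal K\to1,
\qquad \mathcal K=\ker(\cO_Y^*\to\cO_M^*).
\]
As $Q$ has degree zero on each component of $D$, the class
$c_1(Q)\in H^2(Y,\Z)$ comes from a class
$\gamma\in H^2(Y,j_!\Z)=H^2_c(V,\Z)$. Represent $\gamma$ by a closed
$2$-form $\eta$ with compact support in $V$. The image of $\gamma$ in
$H^2(\cO_Y(-M))=H^0(K_Y+M)^*$ is the linear form
$\Omega\mapsto\int_V\eta\wedge\Omega$, which vanishes by the claim and
Stokes' formula. So $\gamma$ comes from $H^1(Y,\mathcal K)$. This gives a
line bundle with Chern class $c_1(Q)$ which is trivial on the scheme $M$.
Since $q(Y)=0$, this bundle is $\cO_Y(Q)$. Hence $\cO_Q(Q)\simeq\cO_Q$,
and the sequence
\[
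0\to\cO_Y\to\cO_Y(Q)\to\cO_Q\to0
\]
gives $h^0(Q)=1+h^0(\cO_Q)\ge2$. This contradicts $(*)$, since $Q^2=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:fib}]
We first find a non-constant rational function on $X$ whose polar curves
are orthogonal to $P$. If $P\cdot K_X<0$, it is provided by~\eqref{E:RR}.
Otherwise $P\cdot K_X=0$. Take $Y$, $v$ and $D$ as in \S\ref{S:cover}, and
let $Q$ be a positive integral multiple of $r^*P$ with integer
coefficients. It is orthogonal to the components of $D$. It is orthogonal
to $K_Y$ too, because $K_Y-r^*K_X$ is supported in $D$.
Lemma~\ref{L:function} gives a function on $Y$, and any non-constant
coefficient of its minimal polynomial over $\C(X)$ has the required
property.

The polar divisor $A$ of this function is nef, and $A\cdot P=0$. By the
index theorem, $A$ is proportional to $P$ and $A^2=0$. So the function is
a morphism $X\to\PP^1$, and we take its Stein factorization.
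\end{proof}

\section{The algebraic group}\label{S:groups}

Let $G=\C^2/\Lambda$ be a connected commutative algebraic group of
dimension two. A morphism $G\to G$ is \emph{affine} if it lifts to an
affine map of $\C^2$. A \emph{group model} of $(X,\phi)$ consists of:
\begin{itemize}
\item such a group $G$, embedded as an open orbit in a projective surface
with a $G$-action;
\item a finite cyclic group $H$ of affine automorphisms of $G$, and a
birational map $G/H\dto X$;
\item an affine map $\psi:G\to G$ which lifts $\phi$.
\end{itemize}

\subsection{The case $P=0$}

\begin{lemma}\label{L:flow}
Let $v\neq0$ be a holomorphic vector field with no rational first integral
on a surface $Y$. Then a connected commutative algebraic group $G$ acts on
$Y$ with a free open orbit. On this orbit, identified with $G$, the field
$v$ is translation invariant, and every dominant rational map
$\psi:Y\dto Y$ with $\psi^*v\in\C^*v$ is affine.
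\end{lemma}

\begin{proof}
Let $G$ be the Zariski closure of the flow of $v$ in the algebraic group
$\Aut^0(Y)$. It is connected and commutative. By Jouanolou's theorem some
trajectory of $v$ is Zariski dense, so $G$ has an open orbit. By
commutativity, the stabilizer of a point of this orbit fixes the whole
orbit, hence is trivial. Clearly $G$ preserves $v$.

Fix $a\in G$. Since $d\psi$ sends $v$ to a constant multiple of $v$, the
rational map $x\mapsto\psi(x+a)-\psi(x)$ from $G$ to $G$ is constant along
the trajectories of $v$. It is therefore constant. So the domain of
definition of $\psi:G\dto G$ and the differential of $\psi$ are both
invariant under all translations.
\end{proof}

\begin{prop}\label{P:zero}
If $P=0$, there is a group model in which $\cF$ is given by $dx$.
\end{prop}

\begin{proof}
We keep the notation of \S\ref{S:cover}. By~\eqref{E:min}, every non-zero
section of $mK_\cF$ has divisor $mN$, so it is a multiple of $s$. By
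Lemma~\ref{L:pull}, the tensor $\phi^*(s^{-1})$ has no curve of zeros, so
its inverse is such a section. Hence $\phi^*(s^{-1})=c\,s^{-1}$ with
$c\in\C^*$. Writing $\phi^*w=b\,w$ with $b\in\C(X)$, we get
$\phi^*h=c\,b^{-m}h$. All the $m$-th roots of this function lie in
$\C(Y)=\C(X)(h^{1/m})$, so $\phi^*$ extends to $\C(Y)$. Thus $\phi$ lifts
to a map $\psi:Y\dto Y$, and $\psi^*v\in\C^*v$. The Galois group $H$ of
$\C(Y)/\C(X)$ also preserves the line $\C v$.

Since $Z=N$ is negative definite, Grauert's criterion contracts it to
finitely many points. By Stein factorization, there is a bimeromorphic
morphism from $Y$ to a normal complex surface $Y_0$ which contracts $D$ to
finitely many points. By normality $v$ extends to a holomorphic vector
field on $Y_0$. A vector field on a normal surface lifts holomorphically
to the minimal resolution \cite[Proposition~1.2]{BW}, as its flow does.
The minimal resolution of $Y_0$ is obtained from $Y$ by contracting
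$(-1)$-curves, so it is projective. We apply Lemma~\ref{L:flow} to this
surface, to $\psi$ and to the elements of $H$. The field $v$ becomes
constant on $\C^2$, so it is the kernel of $dx$ for some linear
coordinate~$x$.
\end{proof}

\subsection{The case $P\ne0$}\label{S:fib}

\begin{prop}\label{P:one}
If $P\ne0$, there is a group model in which $\cF$ is given by $dx$ or by
$d(y+e^x)$.
\end{prop}

\begin{proof}
Let $\pi:X\to B$ be given by Proposition~\ref{P:fib}, and let $F$ be a
general fiber. By Proposition~\ref{P:num}, $f^*F\equiv\lambda\,p^*F$. In
particular $f^*F\cdot p^*F=0$, so $\pi\circ\phi=g\circ\pi$ for some
$g:B\to B$. Its degree is $\lambda\le1$, so $g$ is an automorphism. The
curve $F$ is not invariant and $K_\cF\cdot F=F^2=0$. Hence all but
finitely many fibers are smooth and everywhere transverse to $\cF$.

\smallskip
\noindent{\bf 1.} \emph{Choice of a model.}
A \emph{trivialization} over a disk $\Delta\subset B$ is a bimeromorphic
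map $\theta:\Delta\times F\dto\pi^{-1}(\Delta)$ over $\Delta$ which sends
the horizontal foliation to $\cF$. Near a transverse fiber, following the
leaves gives a biholomorphic trivialization. Since $\phi$ preserves $\cF$,
in trivializations over $\Delta$ and $g(\Delta)$ it reads
\begin{equation}\label{E:prod}
(x,y)\mapsto(g(x),\varphi(y)),\qquad \varphi:F\to F,\quad
\deg\varphi=\delta .
\end{equation}

Let $B^0\subset B$ be the set of points near which a trivialization
exists. Its complement is finite. We claim that $g(B^0)=B^0$. Let $\theta$
be a trivialization over $\Delta$. Choose a disk $\Delta'\subset\Delta$
such that there is a trivialization $\theta'$ over $g(\Delta')$. Then
$\phi\circ\theta=\theta'\circ(g,\varphi)$ on $\Delta'\times F$. By
analytic continuation, $\phi\circ\theta$ is constant on the general fibers
of the finite map $(g,\varphi):\Delta\times F\to g(\Delta)\times F$, so it
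factors through this map. Thus $\theta'$ extends meromorphically to
$g(\Delta)\times F$. The extension still has degree one, so it is a
trivialization. Hence $g(B^0)\subset B^0$, and equality holds because $g$
is bijective and $B\setminus B^0$ is finite.

Near each of the finitely many points of $B^0$ whose fiber is not smooth
and transverse, we replace $\pi^{-1}(\Delta)$ by $\Delta\times F$. This is
possible because a trivialization is biholomorphic over a small punctured
disk. The new surface is smooth, compact and bimeromorphic to $X$, hence
projective by the Chow--Kodaira theorem. We still call it $X$. Now all
fibers over $B^0$ are smooth and transverse to $\cF$, and
by~\eqref{E:prod} the map $\phi$ is a finite endomorphism of
$\pi^{-1}(B^0)$.

\smallskip
\noindent{\bf 2.} \emph{The fiber.}
Let $U$ be the complement in $\pi^{-1}(B^0)$ of the finitely many
$\cF$-invariant algebraic curves. In a trivialization
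$U=\Delta\times T$, where $T$ is the complement of a finite set in $F$.
Images and preimages of invariant algebraic curves are again such curves.
So is the critical curve of $\phi$, by~\eqref{E:prod}. Hence
$\phi:U\to U$ is an unramified covering, of degree $\delta$ on each fiber.
The Euler characteristic of $T$ thus satisfies
$\chi(T)=\delta\,\chi(T)$, and $T$ is $\C^*$ or an elliptic curve. We view
$T$ as a quotient of $\C$, with additive coordinate $y$. An unramified
self-covering of $T$ of degree at least two has the form
$y\mapsto\mu y+c$ with $|\mu|>1$. In particular it has a fixed point.

\smallskip
\noindent{\bf 3.} \emph{The base.}
If $g^n=\mathrm{id}$ for some $n\ge1$, the last remark gives a horizontal
disk in $U$ made of fixed points of $\phi^n$. This disk lies in an
invariant algebraic curve, contrary to the definition of $U$. So $g$ has
infinite order.

If $B$ is not rational, it is therefore elliptic, and $g$ is a translation
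with no finite orbit. Then $B^0=B$. A non-zero holomorphic vector field on
$B$ lifts along the leaves to a holomorphic vector field $v$ on $X$ with
$\phi^*v=v$. Lemma~\ref{L:flow} gives a group model with $H$ trivial, in
which $\cF$ is given by $dx$.

We may thus assume that $B=\PP^1$, and that $g(x)=x+1$ or $g(x)=\rho x$
with $\rho$ not a root of unity. The finite invariant set $B\setminus B^0$
consists of fixed points of $g$. Shrinking $B^0$ and $U$, we get $B^0=\C$
in the first case and $B^0=\C^*$ in the second.

\smallskip
\noindent{\bf 4.} \emph{The group.}
The family $U\to B^0$ becomes algebraically trivial after a finite \'etale
base change. If $T=\C^*$, a base change separates the two punctures, and
$U$ becomes the complement of the zero section in a line bundle. On $\C$
or $\C^*$ this bundle is trivial. If $T$ is elliptic, take an ample bundle
$L$ on $X$, of degree $n$ on the fibers. The points $a\in U$ such that
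$\cO(na)\simeq L$ on the fiber through $a$ form a finite \'etale cover of
$B^0$, so we may assume that there is a section. The isomorphisms from $T$
to the fibers which send $0$ to this section form another finite \'etale
cover, which trivializes the family.

Connected finite \'etale covers of $\C$ are trivial, and those of $\C^*$
are the maps $x\mapsto x^l$. They are cyclic and $g$ lifts to them. We
obtain a cyclic covering
\[
G=B^0\times T\longrightarrow U,
\]
with Galois group $H$, and a lift $\psi:G\to G$ of $\phi$. The group $G$
is an open orbit in $\PP^1\times F$. Let $z$ be the additive coordinate on
the first factor, so that $x=z$ or $x=e^z$. Both $\psi$ and the elements
of $H$ act on $z$ by translations. A morphism $G\to T$ is a monomial when
$T=\C^*$, and is independent of $x$ when $T$ is elliptic. So all these
maps are affine, and we have a group model. Moreover
\[
\psi(z,y)=(z+a,\ \mu y+bz+c),\qquad|\mu|>1,
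\]
where $b=0$ unless $G=\C^*\times\C^*$, in which case $b$ and $\mu$ are
integers.

\smallskip
\noindent{\bf 5.} \emph{The foliation.}
Put $y'=y+bz/(\mu-1)$, so that $\psi^*dy'=\mu\,dy'$. Transport along the
leaves between nearby fibers is given by automorphisms of $T$ close to the
identity, that is, by translations. So on $G$ the foliation is defined by
a form $dy'+R(z)\,dz$, where $R$ is a regular function on $B^0$.
Invariance under $\psi$ means that
\[
R(z+a)=\mu R(z).
\]
We have $R\ne0$. Otherwise $y$ (if $b=0$) or $(\mu-1)y+bz$ (if $b\neq0$)
would define a non-constant morphism $G\to T$ which is constant along the
leaves. No non-zero polynomial in $z$ satisfies the equation, so
$B^0=\C^*$ and $R$ is a finite sum $\sum c_ne^{nz}$. If $c_n\ne0$ then
$e^{na}=\mu$. Since $|\mu|>1$, this holds for a single $n$, and $n\ne0$.
In the affine coordinates $x'=nz+\log(c_n/n)$ and $y'$, the form is
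$d(y'+e^{x'})$.
\end{proof}

\subsection{Proof of Theorem~A}
Take the group model given by Proposition~\ref{P:zero} or
Proposition~\ref{P:one}. Let $\Gamma\subset\mathrm{Aff}(\C^2)$ be the
group of all lifts of the elements of $H$. It contains the discrete group
of translations $\Lambda$ with finite index, so it is discrete and acts
properly discontinuously. Put $\cU=\C^2/\Gamma=G/H$. The composition of
$\psi$ with $G\to\cU$ is $H$-invariant on a dense open set, hence
everywhere. So $\psi$ descends to a surjective morphism $\cU\to\cU$, which
is birationally conjugate to $\phi$. The map and the foliation have the
required form on $\C^2$.

It remains to compactify. Let $Y$ be the projective surface containing $G$
as an open orbit, and embed $G$ in $\prod_{\sigma\in H}Y$ by
$x\mapsto(\sigma(x))_{\sigma\in H}$. The action of $H$ extends to the
closure of $G$, by permutation of the factors. The translations of $G$
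extend too, since each $\sigma$ conjugates translations to translations.
Both actions lift to the minimal resolution $\overline G$ of the
normalization of this closure. Then $\overline G/H$ is an equivariant
compactification of $\cU$, and it is birational to $X$. \qed

\end{document}
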